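# A short proof that iterated sums over a semiring determine a time series up to zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diehl, Ebrahimi-Fard and Tapia showed that, over a commutative semiring with the cancellation property, the iterated-sums signature determines a time series up to insertion of zeros, and that this fails whenever there are zero divisors. We prove each statement in one paragraph, directly in every dimension. The first takes a single cancellation in place of a successive elimination. The second takes a single identity in place of four cases. We also answer a question of these authors: the cancellation property is not necessary, even for idempotent semirings.

## 1 Introduction

A basic question about any signature is what it forgets. Iterated integrals forget exactly the parametrization, the starting point and the tree-like pieces of a path of bounded variation [8]. The iterated-sums signature $\operatorname{ISS}(z)$ over a commutative semiring $\mathbb S$, introduced by Diehl, Ebrahimi-Fard and Tapia [1], forgets the zero entries of the time series $z$. Call it *complete* if it forgets nothing else. The main theorem of [1], which closes Section 3.1 there, states that

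$$
\mathbb S\text{ has the cancellation property}\ \Longrightarrow\ \operatorname{ISS}\text{ is complete}\ \Longrightarrow\ \mathbb S\text{ is zero-divisor free}.
$$

> *Our purpose is to obtain each of these implications from one identity.*

Both identities can be seen in small examples.

**Example 1.1 (Reading off an entry).** Over the min-plus semiring, whose zero is $\infty$, take $z=(3,\infty,1,5,\infty,\infty,\dots)$. Only one triple of times contributes to a word of length three, so

$$
\langle\operatorname{ISS}(z),[\mathtt 1^k][\mathtt 1^l][\mathtt 1^m]\rangle=\min_{j_1<j_2<j_3}\{kz_{j_1}+lz_{j_2}+mz_{j_3}\}=3k+l+5m .
$$

Raising one exponent by one changes the value by the corresponding entry. Each entry is thus found without knowing the others.

**Example 1.2 (Merging two entries).** In $\mathbb Z/6\mathbb Z$ we have $2\cdot3=0$, and therefore $2^k+3^k=5^k$ for all $k\ge1$. The series $(2,3,0,\dots)$ and $(5,0,0,\dots)$ have the same signature.

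Section 2 fixes notation. Section 3 proves the main theorem (Theorem 3.2) from the definitions, along with the description of quasisymmetric expressions that accompanies it in [1]. Section 4 shows that neither implication can be reversed, and Section 5 concludes. Appendix A records short proofs of the Chen and quasi-shuffle identities, which are not needed elsewhere in this paper.

**Related works**

The closest argument is the one in [1], and we know of no other proof over semirings. The idea of testing against a longest word, and against the words obtained from it by raising one exponent, is taken from there. The two proofs differ in three ways.

- In [1] the entries are recovered successively, each being cancelled from the product before the next is treated. Here one fixed coefficient is cancelled, and it serves for all entries.
- The argument in [1] is written for dimension one and then applied to each coordinate. That reduction needs a further step: the series $((\mathbf 1,\mathbf 0),(\mathbf 0,\mathbf 1))$ and $((\mathbf 0,\mathbf 1),(\mathbf 1,\mathbf 0))$ are different, yet they agree in each coordinate once zeros are deleted. We make no reduction.
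- For the second implication, [1] starts by swapping two zero divisors. This gives nothing when they are equal, and three more cases follow. We merge them instead, which always works.

Over a field, the computation in Example 1.1 is the classical recovery of the factors of a rank-one tensor from ratios of its entries. Toth, Bonnier and Oberhauser [5, Lemma B.8] prove a related injectivity statement for real sequences with a constant coordinate. Diehl and Schmitz [3] prove completeness for two-parameter data over integral domains. We have not compared our argument with their proof, and claim no priority for the first implication over rings. Invariance over semirings and its use in classification are discussed by Diehl and Krieg [4]. The link between iterated-sums signatures and quasisymmetric functions comes from [2].

## 2 Iterated sums over a semiring

A **commutative semiring** $(\mathbb S,\oplus,\odot,\mathbf 0,\mathbf 1)$ carries two commutative monoid structures such that $\odot$ distributes over $\oplus$ and $\mathbf 0$ is absorbing for $\odot$. We write $ab$ for $a\odot b$. We assume $\mathbf 0\ne\mathbf 1$, since otherwise there is only one time series. The semiring has the **cancellation property** if $ac=bc$ with $c\neq\mathbf 0$ forces $a=b$. It is **zero-divisor free** if products of nonzero elements are nonzero. Taking $b=\mathbf 0$ shows that the first property implies the second.

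Fix $d\ge1$. A **time series** is a sequence $z=(z_1,z_2,\dots)$ in $\mathbb S^d$ with finitely many nonzero entries. Finite sequences are regarded as time series by appending zero vectors. The **compression** $\check z$ is the finite sequence of the nonzero entries of $z$, in their original order.

The alphabet $A$ consists of the nonconstant commutative monomials $[i_1\cdots i_r]$ in the symbols $1,\dots,d$. The product of two letters $\lambda,\mu$ as monomials is the letter $[\lambda\mu]$. For $v\in\mathbb S^d$ put $v^{[i_1\cdots i_r]}=v^{(i_1)}\cdots v^{(i_r)}$.

**Definition 2.1** ([1]). The **iterated-sums signature** of $z$ is the formal series whose coefficient at a word $w_1\cdots w_k$ over $A$ is

$$
\langle\operatorname{ISS}(z),w_1\cdots w_k\rangle=\bigoplus_{j_1<\dots<j_k}z_{j_1}^{w_1}\cdots z_{j_k}^{w_k}.\tag{1}
$$

The empty word $\mathbf e$ has coefficient $\mathbf 1$.

Every term of (1) that involves a zero entry vanishes, so

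$$
\operatorname{ISS}(z)=\operatorname{ISS}(\check z).\tag{2}
$$

The set $\{1,\dots,n\}$ contains exactly one increasing $n$-tuple and no longer one. Hence, for $x=(x_1,\dots,x_n)$,

$$
\langle\operatorname{ISS}(x),w_1\cdots w_k\rangle=
\begin{cases}x_1^{w_1}\cdots x_n^{w_n}&k=n,\\ \mathbf 0&k>n.\end{cases}\tag{3}
$$

## 3 Invariants under insertion of zeros

### 3.1 Quasisymmetric expressions

The invariance (2) has a formal counterpart. Let $P=\sum_\alpha c_\alpha X^\alpha$ be a power series of bounded degree over $\mathbb S$ in commuting variables $X_1,X_2,\dots$. Here $\alpha$ runs over the finitely supported sequences of nonnegative integers, which can be compressed just like time series. The series $P$ is **quasisymmetric** if $c_\alpha$ depends only on $\check\alpha$. This form of the usual definition appears, for instance, in [6, Section 2.2]. Set

$$
\mathsf{zero}_nP=P(X_1,\dots,X_{n-1},\mathbf 0,X_n,X_{n+1},\dots).
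$$

**Theorem 3.1** ([1]). *The series $P$ is quasisymmetric if and only if $\mathsf{zero}_nP=P$ for every $n\ge1$.*

*Proof.* Let $\tau_n\alpha$ be $\alpha$ with a $0$ inserted at position $n$. The substitution sends $X^{\tau_n\alpha}$ to $X^\alpha$ and kills all monomials containing $X_n$. So $P$ is invariant exactly when $c_{\tau_n\alpha}=c_\alpha$ for all $n$ and $\alpha$. This is quasisymmetry, because insertions preserve the compression and every $\alpha$ arises from $\check\alpha$ by finitely many insertions. ∎

This is the argument of [1], shortened by the use of exponent sequences. It is not used below.

### 3.2 Completeness

The signature is **complete** over $\mathbb S$, in dimension $d$, if $\operatorname{ISS}(z)=\operatorname{ISS}(z')$ implies $\check z=\check z'$ for all time series $z,z'$ in $\mathbb S^d$. For $a\in\mathbb S$ write $\underline a=(a,\dots,a)\in\mathbb S^d$, so that $\underline a^{\lambda}=a^k$ for every letter $\lambda$ of degree $k$.

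**Theorem 3.2** ([1]). *Let $\mathbb S$ be a commutative semiring and let $d\ge1$.*

1. *If $\mathbb S$ has the cancellation property, then the signature is complete.*
2. *If the signature is complete, then $\mathbb S$ is zero-divisor free.*

*Proof.* **1.** By (2), it suffices to compare compressions $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_m)$ with the same signature, say with $m\le n$. Let the letter $w_j$ select a nonzero coordinate of $x_j$. By (3), the common coefficient of $w_1\cdots w_n$ is $p=x_1^{w_1}\cdots x_n^{w_n}\ne\mathbf 0$, which forces $m=n$. For any position $j$ and coordinate $i$, applying (3) to the word $w_1\cdots[w_j\,i]\cdots w_n$ now gives

$$
p\,x_j^{(i)}=p\,y_j^{(i)}.
$$

Cancelling $p$ yields $x=y$.

**2.** Suppose that $ab=\mathbf 0$ with $a,b\ne\mathbf 0$. All mixed products of $a$ and $b$ vanish, so

$$
a^k\oplus b^k=(a\oplus b)^k\qquad(k\ge1).
$$

Thus the signatures of the two-term series $(\underline a,\underline b)$ and the one-term series $(\underline{a\oplus b})$ agree on words of length one. By (3), both vanish on all longer words. The first series has two nonzero entries and the second has at most one, so the signature is not complete. ∎

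**Remark 3.3.** Part 1 also inverts the signature. Take any longest word $w=w_1\cdots w_n$ with nonzero coefficient $p$. Then $\check z_j^{(i)}$ is the unique element $c$ satisfying

$$
pc=\langle\operatorname{ISS}(z),w_1\cdots[w_j\,i]\cdots w_n\rangle .
$$

Once $w$ is known, $nd+1$ coefficients therefore determine $\check z$.

## 4 Completeness without cancellation

The remark following the theorem in [1] asks whether completeness implies the cancellation property. The answer is negative.

Let $\mathbb T=(\{0,1,2,\dots,\infty\},\min,+)$, with zero element $\infty$ and unit $0$. This semiring has the cancellation property.

**Proposition 4.1.** *The set*

$$
\mathbb S=\{(u,v)\in\mathbb T\times\mathbb T:\ u=0\iff v<\infty\}
$$

*is an idempotent subsemiring of $\mathbb T\times\mathbb T$ without the cancellation property. The signature over $\mathbb S$ is complete in every dimension.*

*Proof.* Each of the conditions $u=0$ and $v<\infty$ holds for a minimum exactly when it holds for at least one argument. Each holds for a sum exactly when it holds for both arguments. So $\mathbb S$ is closed under both operations. It contains the zero $(\infty,\infty)$ and the unit $(0,0)$, and its addition is idempotent. Cancellation fails because

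$$
(0,0)\odot(1,\infty)=(1,\infty)=(0,1)\odot(1,\infty).
$$

Let $x,y$ be compressions over $\mathbb S$ with the same signature. The projections $\pi_1,\pi_2\colon\mathbb S\to\mathbb T$ are semiring morphisms, and we apply them to all coordinates of all entries. By (1), the series $\pi_rx$ and $\pi_ry$ have the same signature for $r=1,2$. By Theorem 3.2 over $\mathbb T$, they have the same compression.

Only the zero of $\mathbb S$ is sent to $\infty$ by $\pi_1$. Hence $\pi_1x$ and $\pi_1y$ are already compressed, and so they are equal. Next, $\pi_2(c)=\infty$ if and only if $\pi_1(c)>0$. Therefore $\pi_2x$ and $\pi_2y$ have their zero entries at the same positions. Since they have the same compression, they are equal too. Thus $x=y$. ∎

**Example 4.2.** The second implication of Theorem 3.2 cannot be reversed either. The bottleneck semiring $(\mathbb R\cup\{\pm\infty\},\max,\min)$ is zero-divisor free. For distinct reals $a,b$, the series $(\underline a,\underline b)$ and $(\underline b,\underline a)$ have the same signature. Its coefficients are $\max\{a,b\}$ in length one, $\min\{a,b\}$ in length two, and $-\infty$ in greater lengths.

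Each of the two properties of $\mathbb S$ nevertheless has an exact meaning for the signature. Call the **top level** of $\operatorname{ISS}(z)$ its component in the greatest word length at which some coefficient is nonzero.

**Corollary 4.3.** *Fix $d\ge1$.*

1. *$\mathbb S$ is zero-divisor free if and only if $\operatorname{ISS}(z)$ always determines the length of $\check z$.*
2. *$\mathbb S$ has the cancellation property if and only if the top level of $\operatorname{ISS}(z)$ always determines $\check z$.*

*Proof.* If $\mathbb S$ is zero-divisor free, then the coefficient $p$ in the proof of Theorem 3.2 is nonzero. By (3), the top level therefore lies in the length of $\check z$. If there are zero divisors, part 2 of that proof gives compressions of different lengths with the same signature. This proves the first claim.

Part 1 of that proof uses only the top level, which gives the forward direction of the second claim. Conversely, suppose that the top level determines the compression. Then $\mathbb S$ is zero-divisor free by the first claim. Let $ac=bc$ with $c\ne\mathbf 0$. If one of $a,b$ is zero, so is the other. Otherwise $(\underline a,\underline c)$ and $(\underline b,\underline c)$ are compressions with the same top level, because $a^kc^l=b^kc^l$ for all $k,l\ge1$. In both cases $a=b$. ∎

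## 5 Conclusion

On its longest words the signature consists of single products, and one cancellation extracts any entry from them. A pair of zero divisors, on the other hand, can be merged without changing the signature. These two observations prove the theorem of [1] in every dimension. Completeness lies strictly between the cancellation property and the absence of zero divisors.

### 5.1 Open question

By Corollary 4.3, the top level does not suffice over the semiring of Proposition 4.1, so shorter words carry the missing information there.

> *Which intrinsic property of a commutative semiring is equivalent to completeness, and does it depend on $d$?*

## Appendix A: The Chen and quasi-shuffle identities

The other two basic properties of the signature established in [1] follow from its standard product form (compare [2, 5]). We claim no novelty for these arguments.

Let $\operatorname{ISS}_{s,t}(z)$ be defined by (1) with the indices restricted to $s<j\le t$. Expanding a concatenation product, ordered by increasing $j$, shows that

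$$
\operatorname{ISS}_{s,t}(z)=\prod_{s<j\le t}\Big(\mathbf e+\sum_{\lambda\in A}z_j^\lambda\,\lambda\Big).
$$

Splitting the product at $r$, with $s\le r\le t$, gives Chen's identity $\operatorname{ISS}_{s,t}(z)=\operatorname{ISS}_{s,r}(z)\operatorname{ISS}_{r,t}(z)$.

The quasi-shuffle product [7] is the bilinear product with unit $\mathbf e$ satisfying

$$
u\lambda\star v\mu=(u\star v\mu)\lambda+(u\lambda\star v)\mu+(u\star v)[\lambda\mu]\tag{4}
$$

for words $u,v$ and letters $\lambda,\mu$. Let $F_t$ be the linear extension of $w\mapsto\langle\operatorname{ISS}_{s,t}(z),w\rangle$. Splitting off the last factor of the product gives

$$
F_t(u\lambda)=F_{t-1}(u\lambda)\oplus F_{t-1}(u)\,z_t^\lambda .\tag{5}
$$

We show by induction on $t$ that $F_t$ is multiplicative for $\star$. This is clear when one of the two words is empty, and also for $t=s$, since $F_s$ vanishes on nonempty words. For $t>s$, equation (5) and the induction hypothesis give

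$$
\begin{aligned}
F_t(u\lambda)F_t(v\mu)={}&F_{t-1}(u\lambda\star v\mu)\oplus F_{t-1}(u\star v\mu)\,z_t^\lambda\\
&\oplus F_{t-1}(u\lambda\star v)\,z_t^\mu\oplus F_{t-1}(u\star v)\,z_t^{[\lambda\mu]}.
\end{aligned}
$$

Applying (5) to the three terms of (4) identifies the right-hand side with $F_t(u\lambda\star v\mu)$. The case $t=\infty$ follows because $z$ is eventually zero.
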